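\documentclass[a4paper,12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LM}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\dive}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}

\title{Well-posedness and the pointwise hysteresis relationship\\ for conservation laws with general flux}
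\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the scalar conservation law
\[
\partial_t u+\partial_t W+\dive f(u)=0,\qquad x\in\R^d,
\]
where $W$ is the output of the Play operator or of a superposition of generalized Play operators, such as a Prandtl--Ishlinskii or Preisach operator. We prove existence, uniqueness and $L^1$ stability of entropy solutions for all bounded initial data. The flux need not be convex. For $d=1$ it may be any continuous function, and in general we only ask for a modulus of continuity $o(r^{1-1/d})$. We also prove that the entropy solution satisfies the hysteresis relationship itself at almost every point, and not just a weak form of it. For Lipschitz fluxes, a monotone finite volume scheme converges to this solution, with the optimal rate $1/2$ for $\BV$ data.
\end{abstract}

\section{Introduction}

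The subject of this article is the Cauchy problem
\begin{equation}\label{eq:CP}
\begin{cases}
\partial_t u+\partial_t\displaystyle\int_P w_p\,d\mu(p)+\dive f(u)=0 &\text{in }\R^d\times[0,T[,\\[6pt]
w_p=\F_p(u,w_{0,p}) &\text{in }\R^d\times[0,T[,\ p\in P,\\
u(x,0)=u_0(x),\quad w_p(x,0)=w_{0,p}(x) &\text{in }\R^d,
\end{cases}
\end{equation}
where $d\ge1$, $0<T\le+\infty$, and the $\F_p$ are hysteresis operators acting on the time variable. On the flux $f:\R\to\R^d$ we assume that, for every $M>0$,
\begin{equation}\label{eq:H}
\omega(r):=\sup\big\{|f(u)-f(v)|:\ u,v\in[-M,M],\ |u-v|\le r\big\}=o(r^{1-1/d})
\end{equation}
as $r\to0$. For $d=1$ this just says that $f$ is continuous, and in any dimension it holds if $f$ is locally Lipschitz. It is a classical uniqueness condition for equations without hysteresis, see \cite{BK}.

Let us describe the operators. The index set $P$ is a Borel subset of a Euclidean space, and $\mu$ is a $\sigma$-finite Borel measure on it. For each $p$ we are given continuous non-decreasing functions $\alpha_p\le\beta_p$ on $\R$, such that $p\mapsto\alpha_p(k)$ and $p\mapsto\beta_p(k)$ belong to $L^1(\mu)$ for every $k\in\R$. The output of the \emph{generalized Play} $\F_p$ stays in the interval $[\alpha_p(u),\beta_p(u)]$ and moves only when an endpoint pushes it \cite[Chapter III]{V1}. Thus, if the input goes monotonically to a value $u$, an output $w$ becomes
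\[
\CC_p(u,w):=\alpha_p(u)\vee\big(w\wedge\beta_p(u)\big),
\]
where $\vee$ and $\wedge$ denote maximum and minimum. The main example is the \emph{Play operator} of amplitude $a>0$, for which $P$ is a point of unit mass, $\alpha(u)=u-a$ and $\beta(u)=u+a$. Superposing different amplitudes gives the Prandtl--Ishlinskii operators. A Preisach operator with integrable density $\psi\ge0$ corresponds to the Lebesgue measure on $P=\,]0,+\infty[$ and to $\alpha_p(u)=\int_0^{u-p}\psi(p,s)\,ds$, $\beta_p(u)=\int_0^{u+p}\psi(p,s)\,ds$, see \cite[Section II.3]{Kre}.

If the data are merely bounded, $u(x,\cdot)$ may be an arbitrary bounded measurable function, as linear transport shows. We therefore need $\F_p$ on such inputs. Dropping the index $p$, we set $A=\alpha(u)$, $B=\beta(u)$, $\underline B(s,t)=\essinf_{]s,t[}B$ and
\begin{equation}\label{eq:F}
\begin{aligned}
\F^-(t)&:=\big(w_0\wedge\underline B(0,t)\big)\vee\esssup_{0<s<t}\big(A(s)\wedge\underline B(s,t)\big),\\
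[\F(u,w_0)](t)&:=\CC\big(u(t),\F^-(t)\big).
\end{aligned}
\end{equation}
This is the explicit formula for the Skorokhod map in an interval \cite{BKR,KLRS}, written with essential bounds. It extends the usual operator.

\begin{prop}\label{prop:F}
If $u=u_n$ on $[t_{n-1},t_n[$, with $0=t_0<t_1<\dots$, then $\F(u,w_0)$ equals $w_n:=\CC(u_n,w_{n-1})$ on $]t_{n-1},t_n[$. Moreover, $\F$ is continuous with respect to uniform convergence of bounded inputs.
\end{prop}

\begin{proof}
With $A_j=\alpha(u_j)$ and $B_j=\beta(u_j)$, for $t\in\,]t_{n-1},t_n[$ we have
\[
\F^-(t)=(w_0\wedge B_1\wedge\dots\wedge B_n)\vee\max_{j\le n}\,(A_j\wedge B_j\wedge\dots\wedge B_n).
\]
This equals $w_n$ by induction, and $\CC(u_n,w_n)=w_n$. The second claim holds because \eqref{eq:F} is $1$-Lipschitz in $(A,B)$ for the supremum norm.
\end{proof}

By uniform approximation with step functions, \eqref{eq:F} is then the classical operator on continuous inputs. On inputs with jumps it agrees almost everywhere with the extension of \cite{BM1,GM}, in which jumps are filled monotonically.

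We write states as $X=(u,w)\in\X:=\R\times L^1(\mu)$, with norm $\|X\|:=|u|+\int_P|w_p|\,d\mu$. The feasible states form the closed set
\[
\LM:=\{(u,w)\in\X:\ \alpha_p(u)\le w_p\le\beta_p(u)\ \text{ for $\mu$-a.e. }p\}.
\]
An \emph{admissible datum} is a measurable map $X_0=(u_0,w_0):\R^d\to\LM$ with $u_0$ bounded. We also set $q(u,k):=\sgn(u-k)(f(u)-f(k))$.

\begin{defi}\label{def:sol}
A function $X=(u,w)\in C^0([0,T[;\Lloc(\R^d;\X))$ is an entropy solution to \eqref{eq:CP} if:
\begin{enumerate}[i)]
\item $u$ is bounded, $X(x,t)\in\LM$ almost everywhere and $X(\cdot,0)=X_0$;
\item for every $K=(k,\hat k)\in\LM$ and every $0\le\phi\in C^1_c(\R^d\times\,]0,T[)$,
\begin{equation}\label{eq:ent}
\iint\big[\|X-K\|\,\partial_t\phi+q(u,k)\cdot\nabla\phi\big]\,dx\,dt\ge0 .
\end{equation}
\end{enumerate}
\end{defi}

Choosing $K$ above, and then below, all the values of $X$ shows that the first equation in \eqref{eq:CP} holds in the sense of distributions. For the Play operator and bounded solutions, Definition~\ref{def:sol} amounts to the first two conditions of \cite[Definition 1.2]{GM}. That definition has a third condition, which goes back to \cite{V2} and replaces the hysteresis relationship:
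\begin{equation}\label{eq:energy}
\frac12\int(u^2+w^2)(x,t)\,dx+a\,|\partial_tw|(\R^d\times\,]0,t[)\le\frac12\int(u_0^2+w_0^2)\,dx .
\end{equation}
We do not assume it.

The closest work to ours is that of Goatin and Moreti \cite{GM}. For the Play operator, $d=1$, a strictly convex $C^2$ flux and data in $\BV\cap L^1$, they solve the Riemann problem and prove that a Godunov-type scheme converges to the unique entropy solution satisfying \eqref{eq:energy}. Bagagiolo and Moreti had treated the flux $f(u)=u$ and $\BV$ data by wave-front tracking, for the Play operator \cite{BM1} and for a Preisach operator \cite{BM2}. Visintin studied linear transport with hysteresis by nonlinear semigroups, also in several dimensions \cite[Chapter VIII]{V1}, and Kopfov\'a \cite{Kop} derived an entropy condition for the semigroup solution. The one-dimensional problem with the completed Relay is solved in \cite{V2}. Peszy\'nska and Showalter \cite{PS1,PS2} considered linear or monotone fluxes in one dimension and analysed an upwind scheme. The hysteresis relationship has its classical meaning for solutions that are regular in time, such as the continuous ones obtained in \cite{Kor} for convex hysteresis. For general solutions, these works understand it in a weak or semigroup sense.

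Under the sole assumption \eqref{eq:H}, we prove the following (Theorems~\ref{teo:conv}, \ref{teo:ex} and~\ref{teo:stab}).
\begin{enumerate}[a)]
\item Every admissible datum has exactly one entropy solution, and the $L^1$ distance between two solutions does not increase in time.
\item This solution satisfies
\begin{equation}\label{eq:law}
w_p(x,t)=\big[\F_p\big(u(x,\cdot),w_{0,p}(x)\big)\big](t)\qquad\text{for a.e. }(x,p)\text{ and a.e. }t .
\end{equation}
For the Play operator and $L^2$ data it also satisfies \eqref{eq:energy}.
\item If $f$ is locally Lipschitz, the solution is the limit of a monotone scheme. For $\BV$ data the $L^1$ error on a mesh of size $h$ is $O(h^{1/2})$, which is optimal.
\end{enumerate}
Thus the well-posedness result of \cite[Theorems 3.12 and 4.3]{GM} holds without convexity, smoothness, bounded variation or integrability, and in every dimension. Moreover, its solution solves \eqref{eq:CP} literally. To our knowledge, b) is new even in the setting of \cite{GM}. Discontinuous operators, such as a single Relay, and unbounded data are not treated here.

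Statements a) and c) follow the methods of Kru\v zkov \cite{Kru}, Kuznetsov \cite{Kuz} and Crandall and Majda \cite{CM}, once the hysteresis has been separated from the transport. Statement b) needs a different idea, because $\F_p$ is not continuous in $L^1$: approximate solutions could have short peaks in $u$, which vanish in the limit but leave a trace in $w$. We show that each such peak makes the $L^1$ distance between the solution and its time shift drop by a definite amount. The total drop is controlled by the initial distance, which tends to zero with the shift.

The plan is the following. Section~\ref{S2} studies the exchange between $u$ and $w$ at a single point. Section~\ref{S3} introduces the scheme and proves the hysteresis relationship, convergence and existence. Section~\ref{S4} deals with uniqueness and with the sharpness of the results. The doubling of variables is carried out in Appendix~\ref{app}.

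\section{The local problem}\label{S2}

Let $X=(u,w)\in\X$ be a state, feasible or not, and let $S(X):=u+\int_Pw_p\,d\mu$ be its mass. The function $v\mapsto v+\int_P\CC_p(v,w_p)\,d\mu$ is continuous by dominated convergence, and it increases with slope at least $1$. Hence it takes the value $S(X)$ at exactly one point $u'$. We define
\[
\Pi X:=(u',w'),\qquad w'_p:=\CC_p(u',w_p).
\]
The map $\Pi:\X\to\LM$ preserves $S$ and is the identity on $\LM$. By the definition of $\CC_p$,
\begin{equation}\label{eq:push}
w'_p>\alpha_p(u')\ \Longrightarrow\ w_p'\le w_p,\qquad\quad w'_p<\beta_p(u')\ \Longrightarrow\ w_p'\ge w_p .
\end{equation}

The next lemma is a discrete form of Hilpert's inequality \cite{Hil}, with a remainder on which the proof of \eqref{eq:law} rests. We write $|I|$ for the Lebesgue measure of a set, and $]b,c[\,=\emptyset$ if $b\ge c$.

\begin{lem}\label{lem:Pi}
Let $X=(u,w)$ and $Y=(v,z)$ be in $\X$, with $\Pi X=(u',w')$ and $\Pi Y=(v',z')$. Set $I_p:=\,]w_p,w'_p[\ \cap\ ]\alpha_p(v'),z'_p[$. Then
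\begin{equation}\label{eq:Pi}
\|\Pi X-\Pi Y\|+2\int_P|I_p|\,d\mu\le\|X-Y\| .
\end{equation}
Moreover, $X\le Y$ componentwise implies $\Pi X\le\Pi Y$.
\end{lem}

\begin{proof}
Let $\sigma=1$ if $u'>v'$, and $\sigma=-1$ otherwise. Since $|b|=\sigma b+2(-\sigma b)^+$ and $\Pi$ preserves $S$,
\begin{align*}
\|\Pi X-\Pi Y\|&=\sigma\big(S(X)-S(Y)\big)+2\int_P\big(\sigma(z'_p-w'_p)\big)^+d\mu,\\
\|X-Y\|&\ge\sigma\big(S(X)-S(Y)\big)+2\int_P\big(\sigma(z_p-w_p)\big)^+d\mu .
\end{align*}
So we fix $p$, drop it from the notation, and prove that $(\sigma(z'-w'))^++|I|\le(\sigma(z-w))^+$.

\textbf{Case $u'>v'$.} If $w'<z'$, then
\[
\alpha(v')\le\alpha(u')\le w'<z'\le\beta(v')\le\beta(u'),
\]
and \eqref{eq:push} gives $w\le w'$ and $z'\le z$. Hence $]w',z'[\,\subset\,]w,z[$ in any case. If $I\ne\emptyset$, then $z'>\alpha(v')$, so again $z'\le z$, and $I\subset\,]w,z[$. The intervals $I$ and $]w',z'[$ are disjoint, which gives the claim.

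\textbf{Case $u'\le v'$.} The same argument, with $X$ and $Y$ exchanged, gives $]z',w'[\,\subset\,]z,w[$. Moreover $I=\emptyset$, because $w<w'$ forces $w'=\alpha(u')\le\alpha(v')$.

This proves \eqref{eq:Pi}. As in \cite{CT}, if $X\le Y$ then $\|\Pi X-\Pi Y\|\le S(Y)-S(X)=S(\Pi Y)-S(\Pi X)$, which is possible only if $\Pi X\le\Pi Y$.
\end{proof}

\begin{rmk}
For the Play operator, $\Pi$ is the orthogonal projection onto the strip $|u-w|\le a$. Explicitly, $u'=u-s$ and $w'=w+s$ with $2s=(u-w-a)^+-(w-u-a)^+$. Therefore
\begin{equation}\label{eq:Pienergy}
\tfrac12(u^2+w^2)-\tfrac12(u'^2+w'^2)=s(u'-w')+s^2\ge a|w'-w| .
\end{equation}
\end{rmk}

\section{Existence of solutions}\label{S3}

Fix $M>0$ with $|u_0|\le M$, and set $K_-:=(-M,\alpha(-M))$, $K_+:=(M,\beta(M))$ and
\[
\LM_M:=\{X\in\LM:\ |u|\le M\}=\{X\in\LM:\ K_-\le X\le K_+\}.
\]
For functions with values in this bounded set, it is enough to check \eqref{eq:ent} for $K\in\LM_M$. Indeed, $\LM$ is stable under $\vee$ and $\wedge$, and replacing $K\in\LM$ by $K_-\vee(K\wedge K_+)\in\LM_M$ changes $\|X-K\|$ and $q(u,k)$ only by constants. We may thus take $f$ constant on $]-\infty,-M]$ and on $[M,+\infty[$, so that $\omega$ is a modulus of continuity for $f$ on $\R$.

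We write $X_m\rightrightarrows X$ if $\sup_{0\le t\le R}\int_{B_R}\|X_m-X\|\,dx\to0$ for every $R>0$, where $B_R$ is the ball of radius $R$ centred at $0$.

\subsection{A monotone finite volume scheme}

Suppose for now that $f$ is Lipschitz. We use the cells $C_i:=h(i+[0,1[^d)$, $i\in\Z^d$, and the times $t^n:=n\Delta t$, with $\Delta t=\lambda h$. For $j=1,\dots,d$, let $g_j:[-M,M]^2\to\R$ be non-decreasing in the first argument, non-increasing in the second, $L$-Lipschitz in each, and such that $g_j(u,u)=f_j(u)$. We impose the CFL condition
\begin{equation}\label{eq:CFL}
2dL\lambda\le1 .
\end{equation}
An example is the Godunov flux, equal to $\min_{[u,v]}f_j$ if $u\le v$ and to $\max_{[v,u]}f_j$ if $u\ge v$. It has $\omega$ as a modulus of continuity in each argument.

Let $e_1,\dots,e_d$ be the standard basis of $\R^d$. By \eqref{eq:CFL}, the operator
\[
H(u)_i:=u_i-\lambda\sum_{j=1}^d\big(g_j(u_i,u_{i+e_j})-g_j(u_{i-e_j},u_i)\big)
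\]
is order preserving on sequences with values in $[-M,M]$, and it fixes constants. The scheme for $X^n_i=(u_i^n,w_i^n)$ is
\begin{equation}\label{eq:scheme}
X_i^{n+1}=\Pi\big(H(u^n)_i,\,w_i^n\big),\qquad X_i^0=\Pi\Big(h^{-d}\int_{C_i}X_0\,dx\Big),
\end{equation}
and we set $X_h=(u_h,w_h):=X_i^n$ on $C_i\times[t^n,t^{n+1}[$. No Riemann problem with hysteresis has to be solved. The scheme extends the upwind scheme of \cite{PS2}, and a similar splitting is used in \cite{DLS} for linear systems with convex constraints.

Since $\Pi$ is order preserving and fixes $K_\pm$, all the $X_i^n$ belong to $\LM_M$. We call \emph{discrete solution} any sequence in $\LM_M$ obeying the recursion in \eqref{eq:scheme}. Constants $K\in\LM_M$ are discrete solutions, and so are shifts of discrete solutions in $i$ or in $n$.

\subsection{Discrete entropy condition}

\begin{prop}\label{prop:master}
Let $X^n_i=(u^n_i,w^n_i)$ and $Y^n_i=(v^n_i,z^n_i)$ be discrete solutions, and set
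\begin{align*}
Q^n_{i,j}&:=g_j(u^n_i\vee v^n_i,\,u^n_{i+e_j}\vee v^n_{i+e_j})-g_j(u^n_i\wedge v^n_i,\,u^n_{i+e_j}\wedge v^n_{i+e_j}),\\
D^n_i&:=\int_P\Big|\,]w^n_{i,p},w^{n+1}_{i,p}[\ \cap\ ]\alpha_p(v^{n+1}_i),z^{n+1}_{i,p}[\,\Big|\,d\mu .
\end{align*}
Then
\begin{equation}\label{eq:master}
\|X^{n+1}_i-Y^{n+1}_i\|+2D^n_i\le\|X^n_i-Y^n_i\|-\lambda\sum_j\big(Q^n_{i,j}-Q^n_{i-e_j,j}\big).
\end{equation}
\end{prop}

\begin{proof}
Both $H(u^n)$ and $H(v^n)$ lie between $H(u^n\wedge v^n)$ and $H(u^n\vee v^n)$. Hence, as in \cite{CM},
\begin{equation}\label{eq:CM}
|H(u^n)_i-H(v^n)_i|\le|u^n_i-v^n_i|-\lambda\sum_j\big(Q^n_{i,j}-Q^n_{i-e_j,j}\big).
\end{equation}
It remains to apply Lemma~\ref{lem:Pi} to $(H(u^n)_i,w^n_i)$ and $(H(v^n)_i,z^n_i)$.
\end{proof}

Summing over $i$ shows that $H$ and the scheme are contractions in $\ell^1$. Since $X_i^{n+1}$ depends only on the neighbouring cells, we may replace $Y^n$ by $X^n$ for $|i|_\infty>N+1$ and obtain the local version
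\begin{equation}\label{eq:cone}
\sum_{|i|_\infty\le N}\|X_i^{n+1}-Y_i^{n+1}\|\le\sum_{|i|_\infty\le N+1}\|X_i^n-Y_i^n\| .
\end{equation}

We express the entropy condition for $X_h$ in the manner of \cite{BP}. A right-continuous function $X:[0,T[\,\to\Lloc(\R^d;\X)$ with values in $\LM_M$ is an \emph{approximate solution with errors} $E_0,E_1$ if these are bounded non-negative functions such that
\begin{equation}\label{eq:approx}
\iint\big[\|X-K\|\,\partial_t\phi+q(u,k)\cdot\nabla\phi\big]\,dx\,dt\ge-\iint\big[E_0|\partial_t\phi|+E_1|\nabla\phi|\big]\,dx\,dt
\end{equation}
for all $K\in\LM_M$ and $0\le\phi\in C^1_c(\R^d\times\,]0,T[)$.

\begin{prop}\label{prop:approx}
$X_h$ is an approximate solution with errors
\[
E_0=\|X_h(x,t+\Delta t)-X_h(x,t)\|,\qquad E_1=L\sum_{j,\pm}|u_h(x\pm he_j,t)-u_h(x,t)| .
\]
\end{prop}

\begin{proof}
Take $Y\equiv K$ in Proposition~\ref{prop:master}, let $Q_j(x,t):=Q^n_{i,j}$ on $C_i\times[t^n,t^{n+1}[$, and define
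\[
\Theta(x,t):=\frac1{\Delta t}\int_0^{\Delta t}\|X_h(x,t+s)-K\|\,ds,\qquad \Phi_j(x,t):=\frac1h\int_0^hQ_j(x-se_j,t)\,ds .
\]
Then \eqref{eq:master} gives $\partial_t\Theta+\dive\Phi\le0$ in the sense of distributions. Clearly $|\Theta-\|X_h-K\||\le E_0$. Moreover, $\Phi_j(x,t)$ is a convex combination of $Q_j(x,t)$ and $Q_j(x-he_j,t)$. Since $q(u,k)=f(u\vee k)-f(u\wedge k)$, the consistency and the Lipschitz continuity of $g_j$ give $|\Phi-q(u_h,k)|\le E_1$.
\end{proof}

\subsection{A priori estimates}

We measure the total variation of the datum by
\[
V:=\sup_{y\ne0}|y|^{-1}\|X_0(\cdot+y)-X_0\|_{L^1},\qquad\text{where }\ \|Z\|_{L^1}:=\int_{\R^d}\|Z(x)\|\,dx .
\]

\begin{lem}\label{lem:BV}
If $V<\infty$, there is $C=C(d,L)$ such that, for all $t,s\ge0$ and $y\in\R^d$,
\begin{gather*}
\|X_h(0)-X_0\|_{L^1}+\|E_0(t)\|_{L^1}+\|E_1(t)\|_{L^1}\le CVh,\\
\|X_h(\cdot+y,t+s)-X_h(\cdot,t)\|_{L^1}\le CV(|y|+s+h).
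\end{gather*}
\end{lem}

\begin{proof}
The map $\Pi$ is $1$-Lipschitz and fixes the values of $X_0$. Hence
\[
\|X_h(0)-X_0\|_{L^1}\le h^{-d}\int_{[-h,h]^d}\|X_0(\cdot+y)-X_0\|_{L^1}\,dy\le CVh,
\]
and $h^d\sum_i\|X^n_{i+e_j}-X^n_i\|\le Vh$ for $n=0$. The $\ell^1$ contraction extends the latter bound to every $n$. Finally, $\Pi X_i^n=X_i^n$ gives
\[
\|X_i^{n+1}-X^n_i\|\le|H(u^n)_i-u_i^n|\le\lambda L\sum_{j,\pm}|u^n_{i\pm e_j}-u^n_i|,
\]
so that $h^d\sum_i\|X_i^{n+1}-X_i^n\|\le2dLV\Delta t\le Vh$. The remaining claims follow by adding up these increments.
\end{proof}

\begin{lem}\label{lem:energy}
For the Play operator and $u_0,w_0\in L^2\cap L^\infty$, the pair $(u_h,w_h)$ satisfies \eqref{eq:energy} for every $t>0$.
\end{lem}

\begin{proof}
For $0<k\le M$, the monotonicity of $H$ and its contraction property give
\[
\sum_i(H(u^n)_i-k)^+\le\sum_i|H(u^n\vee k)_i-k|\le\sum_i(u^n_i-k)^+ .
\]
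The same holds for $(-u-k)^+$. Integrating in $k$ we find $\sum_iH(u^n)_i^2\le\sum_i(u_i^n)^2$. We combine this with \eqref{eq:Pienergy}, sum over $n$, and use Jensen's inequality at $n=0$.
\end{proof}

\subsection{Strong hysteresis relationship}

We now prove that \eqref{eq:law} holds for limits of discrete solutions. No bound on the total variation is used.

\begin{prop}\label{prop:law}
Let $f_m$ be Lipschitz fluxes with a common modulus of continuity $\omega$. Let $X_m=(u_m,w_m)$ be piecewise constant functions given by discrete solutions for $f_m$, with the Godunov flux and with $h_m,\Delta t_m\to0$. If $X_m\rightrightarrows X\in C^0([0,+\infty[;\Lloc(\R^d;\X))$ and $X(0)=X_0$, then $X$ satisfies \eqref{eq:law}.
\end{prop}

\begin{proof}
Passing to a subsequence, we may suppose that for a.e.\ $(x,p)$
\begin{equation}\label{eq:ae}
w_{m,p}(x,0)\to w_{0,p}(x),\qquad (u_m,w_{m,p})(x,t)\to(u,w_p)(x,t)\quad\text{for a.e. }t .
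\end{equation}
Fix $R>0$. Given $(x,p)$ and a level $c\in\R$, we call a grid time $t^{n+1}\le R$ an \emph{upcrossing} if $w_{m,p}(x,t^n)\le c<w_{m,p}(x,t^{n+1})$. For $0<\delta<1$ we set
\begin{gather*}
G_m:=\{t\ge0:\ \alpha_p(u_m(x,t))<c<w_{m,p}(x,t)\},\\
N^\delta_m(x,p,c):=\sum_{s\text{ upcrossing}}\frac{|G_m\cap\,]s,s+\delta[\,|}{\delta}.
\end{gather*}
An upcrossing contributes almost $1$ to $N_m^\delta$ if, during most of the following time interval of length $\delta$, the output is above $c$ while the input is too low to have pushed it there.

\textbf{Step 1.} We claim that, with $\delta$ running through $1/2,1/3,\dots$,
\begin{equation}\label{eq:N}
\liminf_{\delta\to0}\ \liminf_{m\to\infty}N_m^\delta(x,p,c)=0\qquad\text{for a.e. }(x,p,c)\in B_R\times P\times\R .
\end{equation}
For $0<\tau<1$, let $l:=\lfloor\tau/\Delta t_m\rfloor$ and $\tau_m:=l\Delta t_m$. We apply Proposition~\ref{prop:master} to the discrete solution $X^n$ which defines $X_m$ and to its shift $Y^n:=X^{n+l}$. Since $X_m(t^{n+1}+\tau)=Y^{n+1}$, for $x\in C_i$ we have
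\[
\sum_{t^{n+1}\le R}D^n_i=\int_P\int_\R\#\{\text{upcrossings $s$ with }s+\tau\in G_m\}\,dc\,d\mu .
\]
For the Godunov flux, $|Q^n_{i,j}|\le\omega(|u^n_i-v^n_i|)+\omega(|u^n_{i+e_j}-v^n_{i+e_j}|)$. Let $\zeta:\R^d\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $B_{R+1}$ and to $0$ outside $B_{R+2}$. We multiply \eqref{eq:master} by $h_m^d\,\zeta(h_mi)$, sum over $i$ and over $t^{n+1}\le R$, and sum by parts in the flux term. For large $m$ this gives
\begin{multline*}
2\int_{B_R}\int_P\int_\R\#\{\text{upcrossings $s$ with }s+\tau\in G_m\}\,dc\,d\mu\,dx\\
\le\int_{B_{R+3}}\|X_m(x,\tau_m)-X_m(x,0)\|\,dx+2d\int_0^R\!\!\int_{B_{R+3}}\omega\big(|u_m(x,t+\tau_m)-u_m(x,t)|\big)\,dx\,dt .
\end{multline*}
The right-hand side is bounded uniformly in $m$ and $\tau$. As $m\to\infty$ it converges to the same expression with $X$ and $\tau$ in place of $X_m$ and $\tau_m$, which we call $\Omega(\tau)$. Since $X$ is continuous in time, $\Omega(\tau)\to0$ as $\tau\to0$. Averaging over $\tau\in\,]0,\delta[$ and using Fatou's lemma, we obtain
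\[
2\int_{B_R}\int_P\int_\R\liminf_{m\to\infty}N^\delta_m\,dc\,d\mu\,dx\le\frac1\delta\int_0^\delta\Omega(\tau)\,d\tau .
\]
The right-hand side tends to $0$ with $\delta$, so a second application of Fatou's lemma proves \eqref{eq:N}.

\textbf{Step 2.} Fix $(x,p,c)$ for which \eqref{eq:ae} and \eqref{eq:N} hold, drop $x$ and $p$, and use the notation of \eqref{eq:F}. Note that $A\le w\le B$ almost everywhere. With $G:=\{t>0:A(t)<c<w(t)\}$, we claim that
\begin{equation}\label{eq:claim}
\F^-(t)\ge c\qquad\text{for a.e. }t\in G\cap\,]0,R[ .
\end{equation}
Let $t\in G\cap\,]0,R[$ be a density point of $G$ at which $w_m(t)\to w(t)$, and suppose that $\F^-(t)<c$.

If $w_m>c$ on all of $[0,t]$ for infinitely many $m$, then $w_0\ge c$ and $B\ge w\ge c$ a.e.\ on $]0,t[$. This gives $\F^-(t)\ge c$, contrary to our assumption. On the other hand, $w_m(t)>c$ for large $m$. Hence for all large $m$ there is a last upcrossing $s_m\le t$, and $w_m>c$ on $[s_m,t]$.

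Let $s_*:=\liminf s_m$. Arguing along a subsequence for which $s_m\to s_*$, we see that $B\ge w\ge c$ a.e.\ on $]s_*,t[$. Thus $\underline B(s,t)\ge c$ for $s\in\,]s_*,t[$, and $\F^-(t)<c$ forces $A<c$ a.e.\ on $]s_*,t[$. Now
\[
]s_m,t[\,\setminus G_m\ \subset\ ]s_m,s_*]\ \cup\ \{s\in\,]s_*,t[\,:\ \alpha(u_m(s))\ge c\},
\]
so by \eqref{eq:ae} the measure of this set tends to $0$ along the whole sequence. Again by \eqref{eq:ae}, $|(G\cap\,]t,t+\delta[)\setminus G_m|\to0$. Since $]s_m,s_m+\delta[\,\subset\,]s_m,t+\delta[$, the upcrossing $s_m$ alone yields
\[
\liminf_{m\to\infty}N_m^\delta\ge1-\frac{|\,]t,t+\delta[\,\setminus G|}{\delta}.
\]
The right-hand side tends to $1$ as $\delta\to0$. This contradicts \eqref{eq:N} and proves \eqref{eq:claim}.

\textbf{Step 3.} For a.e.\ $(x,p)$, the claim \eqref{eq:claim} holds for a.e.\ $c$, hence for a countable dense set of levels. As $R$ is arbitrary, for a.e.\ $t>0$ we get
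\begin{equation}\label{eq:up}
w(t)>A(t)\quad\Longrightarrow\quad w(t)\le\F^-(t).
\end{equation}
The functions $-X_m$ are discrete solutions for the fluxes $-f_m(-\,\cdot)$ and the curves $-\beta_p(-\,\cdot)\le-\alpha_p(-\,\cdot)$. Applying \eqref{eq:up} to their limit, we find that $w(t)<B(t)$ implies $w(t)\ge\F^+(t)$ for a.e.\ $t$, where
\[
\F^+(t):=\big(w_0\vee\overline A(0,t)\big)\wedge\essinf_{0<s'<t}\big(B(s')\vee\overline A(s',t)\big),\qquad\overline A(s',t):=\esssup_{]s',t[}A .
\]
For a.e.\ $(s,s')\in\,]0,t[^2$ we have $\underline B(s,t)\le B(s')$ if $s<s'$, and $A(s)\le\overline A(s',t)$ if $s>s'$. Likewise $\underline B(0,t)\le B(s')$ and $A(s)\le\overline A(0,t)$ almost everywhere. Comparing the two formulas term by term gives $\F^-(t)\le\F^+(t)$. Hence, for a.e.\ $t$,
\begin{equation}\label{eq:down}
w(t)<B(t)\quad\Longrightarrow\quad w(t)\ge\F^-(t).
\end{equation}
Together with $A(t)\le w(t)\le B(t)$, the implications \eqref{eq:up} and \eqref{eq:down} say that $w(t)$ is the point of $[A(t),B(t)]$ closest to $\F^-(t)$. This is \eqref{eq:law}.
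\end{proof}

\subsection{Convergence and existence}

Since $\X$ may be infinite-dimensional, we do not argue by compactness. We use instead the following estimate of Kuznetsov type, proved in Appendix~\ref{app}. For $\gamma>0$ we set $\|Z\|_{[\gamma]}:=\int\|Z(x)\|e^{-\gamma|x|}\,dx$.

\begin{lem}\label{lem:kuz}
Suppose that $|f(u)-f(v)|\le\eta+\Lambda|u-v|$ on $[-M,M]$. Let $X,Y$ be approximate solutions with errors $E_0,E_1$ and $E_0',E_1'$. Given $\gamma,\eps,\tau>0$ with $\gamma\eps\le1$, set
\[
\E_j:=\sup_s\|E_j(s)+E_j'(s)\|_{[\gamma]},\qquad\nu(t):=\sup_{|y|\le\eps,\ 0\le s\le\tau}\|Y(\cdot+y,t+s)-Y(\cdot,t)\|_{[\gamma]} .
\]
Then, for $0\le t<T-\tau$ and a constant $C_d$ depending only on $d$,
\begin{multline*}
\|X(t)-Y(t)\|_{[\gamma]}\le\nu(t)+e^{\gamma\Lambda t}\big(\|X(0)-Y(0)\|_{[\gamma]}+\nu(0)\big)\\
+C_d\,e^{\gamma\Lambda t}\Big(t\eta\gamma^{1-d}+\Big(1+\frac t\tau\Big)\E_0+\frac t\eps\,\E_1\Big).
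\end{multline*}
\end{lem}

The modulus $\omega$ is non-decreasing and subadditive. So for any $r>0$ the lemma applies with $\eta=\omega(r)$ and $\Lambda=\Lambda_r:=1+\omega(r)/r$. Assumption \eqref{eq:H} ensures that
\[
\kappa_r:=\omega(r)\Lambda_r^{d-1}\to0\qquad\text{as }r\to0 .
\]
If $X$ and $Y$ are entropy solutions with values in $\LM_M$, the errors vanish and we may let $\eps,\tau\to0$. Taking $\gamma=\sigma/\Lambda_r$ with $0<\sigma\le1$, we get
\begin{equation}\label{eq:wstab}
\|X(t)-Y(t)\|_{[\sigma/\Lambda_r]}\le e^{\sigma t}\Big(\|X(0)-Y(0)\|_{[\sigma/\Lambda_r]}+C_d\,t\,\sigma^{1-d}\kappa_r\Big).
\end{equation}

\begin{teo}\label{teo:conv}
Let $f$ be locally Lipschitz and let $X_0$ be an admissible datum. Fix numerical fluxes $g_j$ and a ratio $\lambda$ satisfying \eqref{eq:CFL}. Then $X_h\rightrightarrows X$ as $h\to0$, where $X$ is an entropy solution to \eqref{eq:CP} on $[0,+\infty[$ with values in $\LM_M$. If $V<\infty$, then
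\begin{equation}\label{eq:rate}
\|X_h(t)-X(t)\|_{L^1}\le C(d,L)\,V\big(h+\sqrt{th}\,\big)\qquad\text{for all }t\ge0 .
\end{equation}
\end{teo}

\begin{proof}
Suppose first that $V<\infty$. Given $t>0$ and $h'\le h$, we apply Lemma~\ref{lem:kuz} to $X_h$ and $X_{h'}$, with $\eta=0$ and $\eps=\tau=\sqrt{th}$. We bound the right-hand side by Lemma~\ref{lem:BV} and let $\gamma\to0$. This gives
\[
\|X_h(t)-X_{h'}(t)\|_{L^1}\le CV\big(h+\sqrt{th}\,\big).
\]
Hence $X_h\rightrightarrows X$ for some $X$ with values in $\LM_M$, and \eqref{eq:rate} holds. By Lemma~\ref{lem:BV}, $X(0)=X_0$, the function $X$ is Lipschitz in time for the $L^1$ distance, and the errors in \eqref{eq:approx} vanish in the limit. So $X$ is an entropy solution.

For a general datum, let $X_0^N$ be equal to $X_{1/N}(0)$ on $[-N,N[^d$ and to $K_-$ elsewhere. These data take values in $\LM_M$, have finite variation and converge to $X_0$ in $\Lloc$. Let $X^N$ be the corresponding solutions. By \eqref{eq:wstab} with $\sigma=1$,
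\[
\limsup_{N,N'\to\infty}\ \sup_{t\le R}\|X^N(t)-X^{N'}(t)\|_{[1]}\le C_d\,R\,e^R\kappa_r
\]
for all $r,R>0$. Letting $r\to0$, we see that $X^N\rightrightarrows X$ for some $X$, which is an entropy solution with datum $X_0$. Finally, let $X^N_h$ be the output of the scheme for the datum $X_0^N$. By \eqref{eq:cone}, for $h\le1$,
\[
\sup_{t\le R}\int_{B_R}\|X_h-X_h^N\|\,dx\le\int_{B_{R'}}\|X_0-X_0^N\|\,dx,
\]
where $R'$ depends only on $R$, $\lambda$ and $d$. Letting $h\to0$ and then $N\to\infty$, we conclude that $X_h\rightrightarrows X$.
\end{proof}

\begin{teo}\label{teo:ex}
Let $f$ satisfy \eqref{eq:H}. For every admissible datum, problem \eqref{eq:CP} has an entropy solution on $[0,+\infty[$ with $\|u\|_\infty\le\|u_0\|_\infty$ which satisfies the hysteresis relationship \eqref{eq:law}. For the Play operator and $u_0,w_0\in L^2\cap L^\infty$, it also satisfies \eqref{eq:energy} for every $t>0$.
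\end{teo}

\begin{proof}
If $u_0=0$, the stationary function $X\equiv X_0$ has all the required properties. Otherwise take $M=\|u_0\|_\infty$. Let $f_m$ be mollifications of $f$. They are Lipschitz, admit $\omega$ as a modulus of continuity, and converge uniformly to $f$. Let $Z_m$ be the solution given by Theorem~\ref{teo:conv} for the flux $f_m$ and the datum $X_0$. With respect to $f$, it is an approximate solution with $E_0=0$ and $E_1=2\|f-f_m\|_\infty$.

Fix $r,R>0$ and $0<\eps\le1$. Put $\gamma=1/\Lambda_r$ and $\nu_0(\eps):=\sup_{|y|\le\eps}\|X_0(\cdot+y)-X_0\|_{[\gamma]}$. The estimate \eqref{eq:wstab} holds for the flux $f_m$ with the same $\Lambda_r$ and $\kappa_r$. Applied to $Z_m$ and its translates, it gives
\[
\sup_{|y|\le\eps}\|Z_m(\cdot+y,t)-Z_m(\cdot,t)\|_{[\gamma]}\le e^R\big(\nu_0(\eps)+C_dR\kappa_r\big)\qquad\text{for }t\le R .
\]
We now apply Lemma~\ref{lem:kuz} to $Z_m$ and $Z_{m'}$. Since $\E_0=0$, we can let $\tau\to0$. Moreover, $\E_1\to0$ as $m,m'\to\infty$. Therefore
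\[
\limsup_{m,m'\to\infty}\ \sup_{t\le R}\|Z_m(t)-Z_{m'}(t)\|_{[1]}\le C(d,R)\big(\nu_0(\eps)+\kappa_r\big).
\]
Letting $\eps\to0$ and then $r\to0$, we find that $Z_m\rightrightarrows X$, where $X$ is an entropy solution for the flux $f$ with values in $\LM_M$.

By Theorem~\ref{teo:conv}, for each $m$ we can choose $h_m,\Delta t_m\le1/m$ such that the output $X_m$ of the scheme with the Godunov flux of $f_m$ satisfies $\sup_{t\le m}\|X_m(t)-Z_m(t)\|_{[1]}\le1/m$. Then $X_m\rightrightarrows X$, and Proposition~\ref{prop:law} gives \eqref{eq:law}. Inequality \eqref{eq:energy} follows from Lemma~\ref{lem:energy}, because its left-hand side is lower semicontinuous under this convergence.
\end{proof}

\section{Stability}\label{S4}

\begin{teo}\label{teo:stab}
Let $f$ satisfy \eqref{eq:H}, and let $X,Y$ be entropy solutions on $[0,T[$ with admissible data $X_0,Y_0$. Then
\begin{equation}\label{eq:contr}
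\|X(t)-Y(t)\|_{L^1}\le\|X_0-Y_0\|_{L^1}\qquad\text{for every }t\in[0,T[ .
\end{equation}
In particular, the entropy solution is unique, and it has all the properties stated in Theorem~\ref{teo:ex}. Moreover, if uniformly bounded data converge in $\Lloc$, then so do the solutions, uniformly on bounded time intervals.
\end{teo}

\begin{proof}
Choose $M$ such that both solutions take values in $\LM_M$. Since $\Lambda_r\ge1$, the estimate \eqref{eq:wstab} implies
\[
e^{-\sigma R}\int_{B_R}\|X(x,t)-Y(x,t)\|\,dx\le e^{\sigma t}\big(\|X_0-Y_0\|_{L^1}+C_d\,t\,\sigma^{1-d}\kappa_r\big).
\]
We let $r\to0$, then $\sigma\to0$ and finally $R\to\infty$, and obtain \eqref{eq:contr}. For the last claim we use \eqref{eq:wstab} with $\sigma=1$, passing to the limit first in the data and then as $r\to0$.
\end{proof}

\begin{rmk}
In the setting of \cite{GM}, our solution is the one constructed there, by uniqueness. So that solution satisfies \eqref{eq:law}, and the third condition of \cite[Definition 1.2]{GM} follows from the other two. Moreover, the Godunov-type scheme of \cite{GM} satisfies the discrete entropy inequality used in Proposition~\ref{prop:approx} and the bounds of Lemma~\ref{lem:BV}, see \cite[Sections 3.2 and 3.3]{GM}. Comparing it with $X$ by Lemma~\ref{lem:kuz} shows that it obeys \eqref{eq:rate} too.
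\end{rmk}

\begin{rmk}
The exponent $1/2$ in \eqref{eq:rate} is optimal, as it is without hysteresis \cite{TT}. Take the Play operator with $a\ge1$, $d=1$, $f(u)=u$ and the upwind flux with $\lambda=1/2$. Let $w_0=0$ and let $u_0$ be the indicator function of $]-\infty,0[$. Then $w_h\equiv0$, and $u_h(x,t^n)$ is the probability that $hS_n>x$, where $S_n$ is a binomial variable with parameters $n$ and $1/2$. At a fixed time $t=t^n$ the error is $h\,\mathbb E|S_n-n/2|$, which is asymptotic to $\sqrt{th/\pi}$ as $h\to0$.
\end{rmk}

\begin{rmk}
Mere continuity of $f$ does not suffice in several dimensions. For $d=2$ and $f_j(u)=|u|^{\theta_j-1}u/\theta_j$, with $0<\theta_1<\theta_2$ and $\theta_1+\theta_2<1$, Kru\v zkov and Panov \cite{KP} found distinct bounded entropy solutions of the equation without hysteresis having the same datum. Paired with $w\equiv0$, they solve \eqref{eq:CP} for any Play operator of large amplitude. Hence, for $d=2$, the exponent $1-1/d$ in \eqref{eq:H} cannot be lowered.
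\end{rmk}

\appendix
\section{Proof of Lemma \ref{lem:kuz}}\label{app}

\begin{proof}
Write $X=(u,w)$, $Y=(v,z)$ and $\theta(x):=e^{-\gamma|x|}$. Let $\rho$ be a smooth probability density with compact support in $B_\eps\times\,]0,\tau[$, such that $\|\nabla_y\rho\|_{L^1}\le C/\eps$ and $\|\partial_s\rho\|_{L^1}\le C/\tau$. Here and below $C$ depends only on $d$. For $0\le\chi\in C^1_c(]0,T-\tau[)$, consider
\[
\phi(x,t,y,s):=\chi(t)\,\theta(x)\,\rho(y-x,s-t).
\]
By mollification, compactly supported Lipschitz test functions are allowed in \eqref{eq:approx}. We use \eqref{eq:approx} for $X$ in the variables $(x,t)$, with $K=Y(y,s)$, and for $Y$ in the variables $(y,s)$, with $K=X(x,t)$. Both choices of $K$ lie in $\LM_M$. We integrate each inequality in the remaining variables and add them. Since $q(u,v)=q(v,u)$, the left-hand sides involve only
\[
(\partial_t+\partial_s)\phi=\chi'\theta\rho,\qquad(\nabla_x+\nabla_y)\phi=\chi\rho\nabla\theta .
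\]
Define
\[
J(t):=\iint\rho(y,s)\,\|X(\cdot,t)-Y(\cdot+y,t+s)\|_{[\gamma]}\,dy\,ds .
\]
We have $|\nabla\theta|=\gamma\theta$, $\int\theta\,dx=C\gamma^{-d}$ and $|q(u,v)|\le\eta+\Lambda|u-v|$. Hence the flux term is at most $\int\chi\,(\gamma\Lambda J+C\eta\gamma^{1-d})\,dt$. In the error terms we use $\gamma\le1/\eps$, together with the bound $\theta(x)\le e\,\theta(y)$ on the support of $\phi$. The result is
\[
-\int J\chi'\,dt\le\gamma\Lambda\int J\chi\,dt+\E_0\int|\chi'|\,dt+C\Big(\eta\gamma^{1-d}+\frac{\E_0}\tau+\frac{\E_1}\eps\Big)\int\chi\,dt .
\]
The function $J$ is bounded and right-continuous. Let $\chi$ increase from $0$ to $1$ on $]0,\delta[$ and decrease back to $0$ on $]t,t+\delta[$. As $\delta\to0$ we obtain
\[
J(t)\le J(0)+\gamma\Lambda\int_0^tJ(s)\,ds+2\E_0+Ct\Big(\eta\gamma^{1-d}+\frac{\E_0}\tau+\frac{\E_1}\eps\Big).
\]
The conclusion follows from Gronwall's lemma, since $\big|J(t)-\|X(t)-Y(t)\|_{[\gamma]}\big|\le\nu(t)$.
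\end{proof}

\end{document}
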